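# Buyer-Optimal Information Design for Search Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** What a consumer knows before visiting a seller affects the price she is offered. Roesler and Szentes (2017) found the best information for a buyer who cannot learn her value before buying. For a search good, whose value is revealed by a costly visit, Choi, Kim and Pease (2019) solved the problem for binary values. With more values, the visit decision depends on the whole posterior, and the problem has remained open.

We solve it for every prior with a single-peaked revenue curve, a class that contains all regular priors. We give explicit formulas for the seller's lowest profit and for the buyer's highest surplus at every profit level. We work with the joint distribution of values and search indices, following Du, Fu, Qin and Wang (2026). Dual certificates give the bounds, and a new implementation theorem shows that they are attained. For smooth priors, a small search cost $c$ raises the buyer's optimal surplus by $\Theta(c^{1/3})$. For priors with several peaks, we show that the formulas can fail and give an approximation scheme.

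## 1 Introduction

Before travelling to a showroom, a consumer reads reviews, looks at photographs and checks the price. She learns whether the product suits her only when she gets there. A platform or regulator that controls this early information also shapes the demand curve against which the seller sets his price. This paper asks which information serves the consumer best.

Roesler and Szentes (2017) answered the question for experience goods, which cannot be inspected before purchase. There the buyer's willingness to pay is her posterior mean, and the feasible demand curves are given by the mean-preserving contractions of the prior. The optimal signal makes demand unit-elastic, so that the seller is just willing to charge a low price.

Choi, Kim and Pease (2019) posed the question for search goods and solved it when the value is $0$ or $1$. They found that the buyer-optimal and the seller-worst signals both generate unit-elastic demand, and that the two coincide exactly when visits are cheap. To our knowledge, no solution was known for a prior with more than two values.

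Two difficulties appear beyond the binary case. First, a visit has option value, so the posterior mean does not determine behavior. Second, a signal cannot hide the value from a buyer who visits. Lyu (2023) showed that the distribution of willingness to pay must be a mean-preserving contraction of the prior shifted by the search cost. However, some of these contractions are generated by no signal.

Du, Fu, Qin and Wang (2026) met this obstacle in a different problem, the choice of advertising by a seller whose price is fixed. They represent a signal by the joint distribution of the value and the posterior search index, which makes feasibility linear. They then construct such distributions row by row and certify them by duality. We apply their approach to a market in which the seller chooses his price in response to the signal.

**Our Contributions.** Let $v$ be the value and $c$ the search cost. Put $C(q)=\mathbb E(v-q)_+$ and $R(q)=q\Pr[v\ge q]$, and suppose that $R$ is single-peaked. Our main result (Theorem 2) has two parts. First, the lowest profit to which a signal can hold the seller is

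$$
\underline\pi=\sup_{0<q<r}\frac{\big(C(q)-c-C(r+c)\big)_+}{\ln (r/q)}. \tag{1}
$$

This is also the best profit guarantee of a random price when the seller does not know the signal. Second, at each attainable profit $\pi>0$, the buyer's highest surplus is

$$
V(\pi)=\max_{p:\,R(p)\ge\pi}\ \min\Big\{S(\pi/p)-\pi,\ \ \min_{r\ge p}\big[C(r+c)+\pi\ln(r/p)\big]\Big\}. \tag{2}
$$

Here $S(d)$ is the integral of $v-c$ over the top $d$ fraction of values. Maximizing (2) over $\pi$ solves the buyer's problem, and varying $\pi$ gives the whole Pareto frontier.

The main step is an implementation theorem (Theorem 1). It gives two shape conditions under which the contraction condition is sufficient. The demand curves that we need satisfy these conditions whenever $R$ is single-peaked.

Our exact solution stops at single-peaked revenue curves, and formula (1) can fail when there are two peaks (Proposition 1). For arbitrary priors we give an additive approximation scheme (Theorem 3). In its buyer-optimal version, the price is only an approximate best response.

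### 1.1 Related Literature

The paper connects two lines of research.

**Information and monopoly pricing.** The use of unit-elastic demand to restrain a seller comes from Roesler and Szentes (2017) and Condorelli and Szentes (2020). Log-uniform random prices appear in Bergemann and Schlag (2008). S. Du (2018) gives a robust selling mechanism that matches the Roesler–Szentes bound. We use both devices. Terstiege and Wasser (2020) let the seller add information, and Armstrong and Zhou (2022) study competing sellers. In none of these models does a costly visit reveal the value.

**Information for search goods.** Anderson and Renault (2006) show that a monopolist's preferred advertisement reveals whether the value exceeds a threshold. Lyu (2023) and Du et al. (2026) study advertising to a buyer with a private outside option. Dogan and Hu (2022) design what is learned during a visit. Chawla et al. (2026) price the inspections while holding information fixed.

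The closest paper is Choi, Kim and Pease (2019), whose model we adopt. Hinnosaar and Kawai (2020) study a related binary-value model with refunds. From Du et al. (2026) we take the value–index representation, the form of the dual certificate, and the step of recomputing a row's index after a perturbation. Half of our construction uses the shadows of Beiglböck and Juillet (2016). We prove the property of shadows that we need.

**Roadmap.** Section 2 sets up the problem. Section 3 derives the bounds, states the implementation theorem and gives the solution. Section 4 treats arbitrary priors. The appendices contain the full proofs.

## 2 Preliminaries

### 2.1 The Setup

A seller (he) offers one good to a buyer (she). Her value $v$ has law $F$ on $[0,1]$, which may have atoms. To buy, she must visit the seller at cost $c>0$, and the visit reveals $v$. We assume $\Pr[v>c]>0$. Production is free; a production cost $k$ is handled by replacing $v$ with $(v-k)_+$.

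Events occur in this order.

1. A designer publicly chooses a signal about $v$.
2. The seller posts a price $p\in[0,1]$ without seeing the signal's realization.
3. The buyer sees the price and the realization, and decides whether to visit.
4. If she visits, she learns $v$ and buys when $v\ge p$.

An indifferent buyer visits. An *outcome* is a signal together with a price that maximizes the seller's profit under that signal.

For a finite measure $A$ on $[0,1]$, let $|A|$ be its mass and define

$$
\bar A(q)=A[q,\infty),\qquad R_A(q)=q\bar A(q),
$$
$$
C_A(q)=\int (v-q)_+\,dA,\qquad P_A(q)=\int(q-v)_+\,dA .
$$

We drop the subscript when $A=F$. A *slice* of $A$ is the part of $A$ between two cumulative masses, with atoms split if necessary.

**Definition 1 (Single-peaked revenue).** The curve $R_A$ is *single-peaked* if every set $\{q\ge0:R_A(q)\ge\pi\}$ is an interval.

This holds for every prior with a nondecreasing virtual value and for every prior on $\{0,1\}$. The curve $R_A$ is always left-continuous and upper semicontinuous, so it attains its maximum. If it is single-peaked and $0<\pi\le\max R_A$, then $\{R_A\ge\pi\}$ is a compact interval $[a,b]$ with $a>0$ and $R_A(a)=\pi$.

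### 2.2 The Buyer's Optimal Search

**Definition 2 (Index and amortized value).** The *index* of a posterior is the unique $\theta$ for which $\mathbb E(v-\theta)_+=c$ under that posterior (Weitzman, 1979). The *amortized value* is $\kappa=\min\{v,\theta\}$.

The buyer visits exactly when $\theta\ge p$, so she buys exactly when $\kappa\ge p$. This description of demand goes back to Kleinberg, Waggoner and Weyl (2016) and Choi, Dai and Kim (2018).

### 2.3 The Designer's Problem

Merging realizations with the same index leaves that index unchanged. Signals can therefore be described as follows.

**Definition 3 (Feasible joint distribution; Du et al., 2026).** Let $g(v,\theta)=(v-\theta)_+-c$. The set $\mathcal G(A,c)$ consists of the measures $G$ on $[0,1]\times[-c,1-c]$ with first marginal $A$ and

$$
\mathbb E_G[g(v,\theta)\mid\theta]=0\quad\text{almost surely}. \tag{3}
$$

We call the conditional law of $v$ given $\theta$ a *row*. Allowing $A\ne F$ lets us design a signal for part of the population. Define

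$$
D_G(q)=G(\kappa\ge q),\qquad W_G(q)=\int(\kappa-q)_+\,dG=\int_q^\infty D_G(s)\,ds,\qquad \Pi(G)=\max_{q\ge0}qD_G(q).
$$

**Lemma 1 (Payoffs).** *Under $G\in\mathcal G(F,c)$ and price $p$, the profit is $pD_G(p)$. The buyer's surplus, net of search costs, is $W_G(p)$.*

A *seller-worst signal* minimizes $\Pi(G)$. A *buyer-optimal outcome* solves

$$
\max_{G\in\mathcal G(F,c),\ p}\ W_G(p)\qquad\text{subject to}\qquad pD_G(p)=\Pi(G).
$$

## 3 Optimal Signal Characterization

Section 3.1 bounds both payoffs for every prior. Section 3.2 constructs signals whose demand stays below a target. Section 3.3 combines the two, and Section 3.4 draws consequences.

### 3.1 Duality and Welfare Bounds

By (3), any term $\mu(\theta)g(v,\theta)$ with $\mu$ bounded integrates to zero. A pointwise bound of the form $\lambda(v)+\mu(\theta)g(v,\theta)$ therefore gives a bound that is valid for every signal. We need two such certificates:

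$$
(v-q)_+-c-g(v,\theta)\ \le\ (\kappa-q)_+\ \le\ (v-q-c)_+-\mathbf 1\{\theta\ge q\}\,g(v,\theta). \tag{4}
$$

**Lemma 2 (Certificates).** *The inequalities (4) hold for all $v,\theta,q$. Hence every $G\in\mathcal G(A,c)$ satisfies*

$$
C_A(q)-c|A|\le W_G(q)\le C_A(q+c).
$$

The lower bound is the surplus from always visiting. The upper bound is the surplus under full information. Using the first at a low price and the second at a high price bounds the area under the demand curve between them.

Let $S(d)$ be the integral of $v-c$ over the top slice of $F$ of mass $d$, and let

$$
B(p,\pi)=\min_{r\ge p}\big[C(r+c)+\pi\ln(r/p)\big].
$$

**Lemma 3 (Bounds for every prior).**

*(a) For $0<q<r$, a random price with density proportional to $1/s$ on $[q,r]$ earns at least the ratio in (1) under every signal. In particular, $\Pi(G)\ge\underline\pi$.*

*(b) An outcome with price $p$ and profit $\pi>0$ has $R(p)\ge\pi$. Its buyer surplus is at most $\min\{S(\pi/p)-\pi,\ B(p,\pi)\}$.*

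### 3.2 Implementing a Target Demand

To attain these bounds, we must turn a demand curve into a joint distribution that satisfies (3).

**Theorem 1 (Implementation).** *Let $A$ and $K$ be finite measures on $[0,1]$ of equal mass, and let $m\in[0,1]$ satisfy $\bar K(m)>0$. Suppose that*

*(i) $\bar A/\bar K$ is nondecreasing on $[0,m]$;*

*(ii) $\bar A-\bar K$ is nonincreasing on $[m,\infty)$;*

*(iii) $P_K(r)\le P_A(r+c)$ for every real $r$.*

*Then some $G\in\mathcal G(A,c)$ satisfies $D_G\le\bar K$.*

Condition (iii) is Lyu's contraction condition without the equality of means. Every feasible $G$ has $\int\kappa\,dG=\int(v-c)\,dA$. So if $K$ has this mean too, the theorem implements $K$ exactly.

**Proof Sketch.** For finitely supported measures, we remove one row at a time from $A$, and we remove its amortized values from $K$. Each removal must preserve (iii) and the shape conditions.

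**Step 1: Build the high rows from the top down.** The highest atom of $K$, at $q\ge m$, receives a slice of $A$ with mean $q+c$. If there is no such slice, it receives the top slice. By (ii), the slice can be taken entirely at or above $q$.

**Step 2: Build the low rows from the bottom up.** At the lowest point $q$ where $A$ and $K$ differ, take the bottom slice of $A$ whose index is $q$. The new row receives the same fraction of every value in this slice. Proportional removal preserves (i), and a concavity argument shows that it preserves (iii).

**Step 3: Pass to the limit.** We refine the grid and then recompute the index of each row.

Applying Theorem 1 to $\bar K(q)=\min\{\bar A(q),\pi/q\}$ gives an exact test for a cap on profit.

**Lemma 4 (Profit cap).** *Let $R_A$ be single-peaked, let $0<\pi\le\max R_A$, and write $\{R_A\ge\pi\}=[a,b]$. Some $G\in\mathcal G(A,c)$ has $\Pi(G)\le\pi$ if and only if*

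$$
\Gamma_\pi(r):=C_A(r+c)+\pi\ln(r/a)-C_A(a)+c|A|\ \ge\ 0\qquad\text{for all }r\in[a,b].
$$

### 3.3 Seller-Worst and Buyer-Optimal Signals

**Theorem 2 (Optimal signals).** *Suppose that $R$ is single-peaked. Define $\underline\pi$ by (1) and $V$ by (2).*

*(a) The minimum of $\Pi(G)$ is $\underline\pi$. This is also the supremum, over random prices, of the profit guaranteed against all signals.*

*(b) An outcome with profit $\pi>0$ exists if and only if $\underline\pi\le\pi\le\max R$ and $V(\pi)\ge0$. The highest buyer surplus among such outcomes is $V(\pi)$. It is attained by an outcome in which the visitors form a top slice of $F$.*

*(c) A buyer-optimal outcome exists, and its surplus is the maximum of $V$ over the profits in (b).*

We outline the construction for part (b).

**Step 1: Identify the visitors.** Let $p$ be the smallest maximizer in (2), and let $d=\pi/p$. There are two regimes.

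- If $p$ is the lowest price with $R(p)\ge\pi$, everyone with $v\ge p$ buys. The visitors are the top slice of mass $(C(p)-V(\pi))/c$, so some may visit and leave empty-handed. The inequality $\pi\ge\underline\pi$ ensures that this mass is at most one.
- Otherwise, the visitors are the top slice of mass $d$. All of them buy, and they include everyone with $v>c$.

**Step 2: Construct their signal.** Lemma 4 gives a signal for the visitors under which no price earns more than $\pi$. We then pool rows until every index is at least $p$. Everyone else is told her value.

**Step 3: Verify optimality.** The price $p$ earns $\pi$, no price earns more, and the buyer's surplus meets the bound of Lemma 3.

Equality in Lemma 3 also restricts the shape of demand. If the supremum in (1) is positive and attained at $(q,r)$, every seller-worst signal has demand $\underline\pi/s$ for $s\in(q,r]$. Likewise, if an outcome has surplus $C(r+c)+\pi\ln(r/p)$ for some $r>p$, its demand is $\pi/s$ on $(p,r]$.

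### 3.4 Application: Small Search Costs

For experience goods, the buyer-optimal signal also minimizes profit. For search goods, holding profit down may require visits that end without a purchase, and the buyer pays for them. The following condition ensures that the two objectives agree.

**Corollary 1 (Agreement).** *Let $R$ be single-peaked, let $\underline\pi>0$, and let $a=\min\{q:R(q)\ge\underline\pi\}$. Suppose that*

$$
C(a)-c=C(r+c)+\underline\pi\ln(r/a)\qquad\text{for some }r\in[a,\,\mathrm e\,a].
$$

*Then the buyer-optimal surplus is $C(a)-c$. It is attained at price $a$ by a seller-worst signal under which everyone visits.*

Consider the binary case, with $\Pr[v=1]=\rho$. The best price in (2) is $p=\pi/\rho$, and $V=\rho p\ln((1-c)/p)$ for $p\le 1-c$. The buyer-optimal price is therefore $\max\{(1-c)/\mathrm e,\ \underline\pi/\rho\}$. This gives the two regimes of Choi, Kim and Pease (2019).

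For smooth priors, a small search cost has a large effect.

**Corollary 2 (Cube-root law).** *Let $R$ be single-peaked with maximizer $p_M\in(0,1)$. Suppose that $R$ is twice continuously differentiable near $p_M$, with $R''(p_M)=-\gamma<0$. Put $d_M=\bar F(p_M)$ and*

$$
w=\Big(\frac{3p_M(1-d_M)\,c}{2\gamma}\Big)^{1/3}.
$$

*Corollary 1 applies for all sufficiently small $c$. As $c\to0$, its outcome has*

$$
\text{price}=p_M-(1+o(1))w,\qquad \text{profit}=R(p_M)-\big(\tfrac\gamma2+o(1)\big)w^2,
$$
$$
\text{buyer surplus}=C(p_M)+(d_M+o(1))w .
$$

With free visits, the buyer learns her value and obtains $C(p_M)$. Under the optimal signal she therefore strictly prefers a small positive cost. For a uniform prior and $c=0.01$, numerical evaluation of the formulas gives a price of about $0.368$ and a surplus of about $0.190$. With free visits these numbers are $0.5$ and $0.125$.

## 4 Optimal Signal Approximation

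A signal lowers a peak of the revenue curve by pooling the values near it with lower values. When there are two peaks, both draw on the same supply of low values. Formula (1) does not account for this.

**Proposition 1 (Two peaks).** *Let $F=\frac12\delta_0+\frac14\delta_{1/2}+\frac14\delta_1$ and $c=1/80$. Then $\underline\pi\le1/5$, but every signal has $\Pi(G)>1/5$.*

For such priors we adapt the discretize-and-lift method of Du et al. (2026).

**Theorem 3 (Arbitrary priors).** *Let $\epsilon\in(0,1)$, and suppose that the $F$-masses of intervals are available. By solving $O(1/\epsilon)$ linear programs, each with $O(1/\epsilon^2)$ variables, one can find*

*(a) a feasible $G$ whose profit $\Pi(G)$ is within $\epsilon$ of the infimum; and*

*(b) a feasible $G$ and a price $p$ such that $pD_G(p)\ge\Pi(G)-\epsilon$, and $W_G(p)$ is at least the buyer surplus of every outcome minus $\epsilon$.*

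**Proof Sketch.** Round values and indices to a grid of width $h$. For a fixed price, the seller's incentive constraints are linear. Lifting a solution back to $F$ moves each amortized value by at most $2h$.

## A Proofs in Section 2

### A.1 Proof of Lemma 1

For $\theta\ge p$ we have

$$
(v-p)_+-c=(\kappa-p)_++g(v,\theta). \tag{5}
$$

The buyer's surplus is the integral of the left side over $\{\theta\ge p\}$. The term $g$ integrates to zero on this set by (3), and $(\kappa-p)_+$ vanishes off it. So the surplus is $W_G(p)$. A sale occurs exactly when $\kappa\ge p$, which gives the profit. ∎

## B Proofs in Section 3

### B.1 Proofs of Lemmas 2 and 3

*Lemma 2.* Since $v=\kappa+(v-\theta)_+$, we have $(v-q)_+\le(\kappa-q)_++(v-\theta)_+$. This is the left inequality in (4).

If $\theta<q$, then $(\kappa-q)_+=0$ and the right inequality is clear. If $\theta\ge q$, it follows from (5) and $(v-q)_+-c\le(v-q-c)_+$. Integrating (4) gives the stated bounds. ∎

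*Lemma 3.* (a) The random price earns

$$
\frac{1}{\ln(r/q)}\int_q^rD_G(s)\,ds=\frac{W_G(q)-W_G(r)}{\ln(r/q)} .
$$

The numerator is nonnegative, and it is at least $C(q)-c-C(r+c)$ by Lemma 2.

(b) Since $\kappa\le v$, we have $\pi\le R(p)$. Trade has probability $\pi/p$, and everyone who buys has paid $c$. Hence

$$
W_G(p)+\pi\le\mathbb E[(v-c)\mathbf 1\{\kappa\ge p\}]\le S(\pi/p).
$$

Optimality of $p$ gives $D_G(s)\le\pi/s$. So for every $r\ge p$,

$$
W_G(p)=W_G(r)+\int_p^rD_G(s)\,ds\le C(r+c)+\pi\ln(r/p).\qquad∎
$$

### B.2 Proof of Theorem 1

In Steps 1 and 2, the measures $A$ and $K$ are supported on a fixed finite set.

A *labelled row* is a measure $\xi$ together with a label $q\in[0,1]$ such that $\int g(v,q)\,d\xi\le0$. Its *image* is the pushforward of $\xi$ under $v\mapsto\min\{v,q\}$. We split $A$ into labelled rows so that the sum of their images is first-order stochastically dominated by $K$.

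For the current pair $(A,K)$, put $\Phi(r)=P_A(r+c)-P_K(r)$, so that (iii) reads $\Phi\ge0$. A tilde denotes an object after one row has been removed.

**Step 1: Remove the atoms of $K$ in $[m,1]$.** Condition (ii) says that $A\ge K$ as measures on $[m,1]$. Let the highest atom of $K$ be at $q\ge m$, with mass $k$.

Consider the slices of mass $k$ of the restriction of $A$ to $[q,1]$. The lowest is $k\delta_q$, and their means vary continuously. Let $\xi$ be such a slice with mean $q+c$ if one exists. Otherwise let $\xi$ be the top slice, whose mean is then below $q+c$.

In both cases $\xi$ is a row with label $q$ and image $k\delta_q$. Set $\tilde A=A-\xi$ and $\tilde K=K-k\delta_q$. Let $\alpha$ and $\beta$ be the smallest and largest points in the support of $\xi$. We have

$$
\Phi(r)-\tilde\Phi(r)=P_\xi(r+c)-k(r-q)_+ . \tag{6}
$$

Since $\alpha\le q+c$, this vanishes for $r\le\alpha-c$.

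*Case 1: the mean is $q+c$.* Then (6) also vanishes for $r\ge\beta-c$. The measure $\tilde A$ has no mass in $(\alpha,\beta)$, so $P_{\tilde A}$ is affine on $[\alpha,\beta]$. Hence $\tilde\Phi$ is concave on $[\alpha-c,\beta-c]$. It is nonnegative at both endpoints, and therefore on the whole interval.

*Case 2: the mean is below $q+c$.* Then $\tilde A$ has no mass above $\alpha$. For $r\ge\alpha-c$, the function $P_{\tilde A}(r+c)$ has slope $|\tilde A|=|\tilde K|$, which is at least the slope of $P_{\tilde K}$. So $\tilde\Phi$ is nondecreasing there, and it stays nonnegative.

Thus (iii) is preserved. Neither measure changes below $q$, so we can repeat until $K$ has no mass in $[m,1]$.

Write $\bar A,\bar K$ for the original tails, and let $k_0=\bar K(m)$. These removals lower both tails by $k_0$ on $[0,m]$. Wherever the new tail of $K$ is positive, the new ratio of tails is

$$
1+\Big(\frac{\bar A}{\bar K}-1\Big)\frac{\bar K}{\bar K-k_0}.
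$$

Both factors are nonnegative and nondecreasing, by (i) and $\bar A(0)=\bar K(0)$. The remaining pair therefore has equal masses and satisfies (iii) and

$$
\bar A/\bar K\ \text{ is nondecreasing on }\{\bar K>0\}. \tag{7}
$$

**Step 2: Treat a pair that satisfies (iii) and (7).** If $A=K$, use the single row $A$ with label $1$.

Otherwise let $q$ be the smallest point at which the atoms of $A$ and $K$ differ. Then $\bar A(q)=\bar K(q)$. We also have $A(q,1]\ge K(q,1]$: this is trivial if $K(q,1]=0$, and follows from (7) otherwise. Hence

$$
\eta:=K\{q\}-A\{q\}=A(q,1]-K(q,1]>0 .
$$

If $\int g(v,q)\,dA\le0$, use the single row $A$ with label $q$. Its image agrees with $K$ below $q$ and has its remaining mass at $q$. It is dominated by $K$, and we are done.

Otherwise let $L$ be the largest bottom slice of $A$ with $\int g(v,q)\,dL\le0$. This integral is then zero. Let $\tau=|A-L|>0$, and let $y$ be the smallest point in the support of $A-L$. The measure $L$ lives on $[0,y]$. Its maximality gives $g(y,q)>0$, that is, $y>q+c$.

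*Step 2.1: $L$ has enough mass above $q$.* We use $C_L(q)=c|L|$ and the identity $P_L(z)-C_L(z)=z|L|-\int v\,dL$. They give

$$
P_L(r+c)=(r-q)|L|+P_L(q)+C_L(r+c). \tag{8}
$$

For $r\in[q,y-c]$ we have $P_A(r+c)=P_L(r+c)$. Moreover, $P_L(q)=P_A(q)=P_K(q)$ and

$$
P_K(r)=P_K(q)+\int_q^r\big(|A|-\bar K(s)\big)\,ds .
$$

On this interval, therefore,

$$
\Phi(r)=J(r)+C_L(r+c),\qquad\text{where}\quad J(r)=\int_q^r\big(\bar K(s)-\tau\big)\,ds. \tag{9}
$$

The function $J$ is concave, with $J(q)=0$ and $J(y-c)=\Phi(y-c)\ge0$. So $J\ge0$ on $[q,y-c]$. Its right derivative at $q$ is then nonnegative, which means $K(q,1]\ge\tau$. Consequently

$$
L(q,1]=A(q,1]-\tau\ge\eta .
$$

*Step 2.2: Remove a fraction of $L$.* Put $t=\eta/L(q,1]\in(0,1]$, and form the row $\xi=tL$ with label $q$. Its image is $\xi|_{[0,q]}+\eta\delta_q$. Subtract $\xi$ from $A$ and subtract its image from $K$.

Then $\tilde K=\tilde A$ on $[0,q]$, and $\tilde K=K$ above $q$. In particular, $\tilde K$ is a nonnegative measure with the same mass as $\tilde A$.

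*Step 2.3: Condition (iii) is preserved.* For $r\le q$,

$$
P_{\tilde K}(r)=P_{\tilde A}(r)\le P_{\tilde A}(r+c).
$$

For $r\ge q$, the image of $\xi$ contributes $t[(r-q)|L|+P_L(q)]$ to $P_K(r)$. By (8),

$$
\tilde\Phi(r)=\Phi(r)-tC_L(r+c).
$$

For $r\ge y-c$, this equals $\Phi(r)\ge0$. For $r\in[q,y-c]$, it equals $J(r)+(1-t)C_L(r+c)\ge0$, by (9).

*Step 2.4: Condition (7) is preserved.* We consider only points where the tail of $\tilde K$ is positive. The new ratio is $1$ up to $q$ and immediately to the right of $q$. For $s\in(q,y]$ we have $\bar L(s)=\bar A(s)-\tau$, so the new ratio is

$$
(1-t)\frac{\bar A(s)}{\bar K(s)}+\frac{t\tau}{\bar K(s)} .
$$

This is nondecreasing, and it is at most the old ratio. For $s>y$ the new ratio equals the old one. So (7) holds.

The first point at which the two measures differ has moved to the right within the fixed finite set. The procedure therefore terminates.

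**Step 3: Pass to general measures.** Round $A$ and $K$ down to the grid $\{0,1/n,\dots,1\}\cup\{m\}$, and call the results $A_n$ and $K_n$. The tails at grid points are unchanged, so (i) and (ii) persist. Condition (iii) holds with cost $c+1/n$, because

$$
P_{K_n}(r)\le P_K(r+\tfrac1n)\le P_A(r+c+\tfrac1n)\le P_{A_n}(r+c+\tfrac1n).
$$

Steps 1 and 2 give a joint measure $G_n$ of values and labels on $[0,1]^2$, with first marginal $A_n$. For all continuous $\varphi\ge0$ and all continuous nondecreasing $u$, it satisfies

$$
\int\varphi(\theta)\big(g(v,\theta)-\tfrac1n\big)\,dG_n\le0,\qquad \int u(\min\{v,\theta\})\,dG_n\le\int u\,dK .
$$

Take a weakly convergent subsequence. Its limit has first marginal $A$ and satisfies $\mathbb E[g(v,\theta)\mid\theta]\le0$. Under the limit, the law of $\min\{v,\theta\}$ is dominated by $K$.

The true index of almost every row is at most its label. Replace each label by that index. The resulting measure lies in $\mathcal G(A,c)$, and no amortized value has increased. ∎

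### B.3 Proof of Lemma 4

If $\Pi(G)\le\pi$, then Lemma 2 gives, for $r\ge a$,

$$
C_A(a)-c|A|-C_A(r+c)\le W_G(a)-W_G(r)\le\pi\ln(r/a).
$$

For the converse, let $K$ have mass $|A|$ and tail $\bar K(q)=\min\{\bar A(q),\pi/q\}$ for $q>0$. Let $m$ maximize $R_A$. On $[0,m]$, the ratio $\bar A/\bar K=\max\{1,R_A/\pi\}$ is nondecreasing. On $[m,\infty)$, the difference $\bar A(q)-\bar K(q)=(R_A(q)-\pi)_+/q$ is nonincreasing. So (i) and (ii) hold.

Condition (iii) is trivial for $r\le0$. For $r>0$,

$$
P_A(r+c)-P_K(r)=\int_r^{r+c}\big(|A|-\bar A(s)\big)\,ds-\int_0^r\frac{(R_A(s)-\pi)_+}{s}\,ds. \tag{10}
$$

For $r\le a$, the second integral is zero. For $r\in[a,b]$, the right side equals $\Gamma_\pi(r)\ge0$. For $r\ge b$, the first integral is nondecreasing in $r$ and the second is constant. So (iii) holds, and Theorem 1 gives a signal with $D_G(q)\le\pi/q$ for all $q>0$. ∎

### B.4 Proof of Theorem 2

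We first record a pooling step.

**Lemma 5.** *Let $G\in\mathcal G(A,c)$ and suppose that $C_A(p)\ge c|A|$. Then some $G'\in\mathcal G(A,c)$ has $\theta\ge p$ almost surely and $D_{G'}\le D_G$ on $(p,\infty)$.*

*Proof.* Put

$$
\Delta_+=\int_{\{\theta\ge p\}}g(v,p)\,dG,\qquad \Delta_-=-\int_{\{\theta<p\}}g(v,p)\,dG .
$$

Both are nonnegative by (3), and $\Delta_+-\Delta_-=C_A(p)-c|A|\ge0$. Choose $t\in[0,1]$ with $t\Delta_+=\Delta_-$. Pool all rows below $p$ with a fraction $t$ of every other row. If the pool is nonempty, its index is $p$, so it contributes no demand above $p$. The remaining rows are only scaled down. ∎

**Part (a).** Lemma 3 gives $\underline\pi\le\Pi(G)$ for every $G$, and $\Pi(G)\le\max R$ because $\kappa\le v$. If $\underline\pi>0$, then (1) implies $\Gamma_{\underline\pi}\ge0$ for $A=F$, and Lemma 4 gives a signal with profit $\underline\pi$. If $\underline\pi=0$, taking $r=1$ and $q\downarrow0$ in (1) gives $C(0)\le c$. The uninformative signal then earns zero.

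By Lemma 3(a), random prices guarantee profits arbitrarily close to $\underline\pi$. No random price earns more than $\underline\pi$ against a seller-worst signal.

**Part (b).** Necessity and the upper bound follow from Lemma 3. Now suppose that $\pi>0$, $\underline\pi\le\pi\le\max R$ and $V(\pi)\ge0$. Write $\{R\ge\pi\}=[a,b]$. The objective in (2) is continuous in $p$. Let $p$ be its smallest maximizer, and put $d=\pi/p$.

**Step 1: Choose the visitors.** We choose a top slice $A$ of $F$, of mass $T$, such that

$$
\bar A(p)=d,\qquad C_A(p)-cT=V(\pi). \tag{11}
$$

*Case 1: $p=a$.* Here $d=\bar F(p)$ and $S(d)-\pi=C(p)-cd$. Since $\pi\ge\underline\pi$, we also have $B(p,\pi)\ge C(p)-c$. Therefore

$$
C(p)-c\le V(\pi)\le C(p)-cd .
$$

So $T=(C(p)-V(\pi))/c$ lies in $[d,1]$. The top slice of mass $T$ contains all values $v\ge p$, and (11) holds.

*Case 2: $p>a$.* The function $B(\cdot,\pi)$ is nonincreasing. To see this, take $p'<p$ and consider the terms in the minimum that defines $B(p',\pi)$. A term with $r\ge p$ exceeds the corresponding term for $p$. A term with $r\in[p',p]$ is at least $C(p+c)\ge B(p,\pi)$.

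Suppose that $S(d)-\pi>B(p,\pi)$. By continuity, a slightly lower price would do at least as well in (2), contrary to the choice of $p$. The same contradiction arises if $d<\Pr[v>c]$, because $S$ increases on $[0,\Pr[v>c]]$. Hence

$$
V(\pi)=S(d)-\pi,\qquad d\ge\Pr[v>c].
$$

Take $T=d$. Since $d\le\bar F(p)$, all values in $A$ are at least $p$, and (11) holds. All values in $F-A$ are at most $c$.

**Step 2: Construct the signal.** The curve $R_A(q)=\min\{qT,R(q)\}$ is single-peaked, because its superlevel sets are intersections of intervals. In both cases $\{R_A\ge\pi\}=[p,b]$.

The values in $F-A$ are at most $\max\{p,c\}$, so $C_A(r+c)=C(r+c)$ for $r\ge p$. By (11), for such $r$,

$$
C_A(p)-cT=V(\pi)\le B(p,\pi)\le C_A(r+c)+\pi\ln(r/p).
$$

Lemma 4 now gives a signal for $A$ with profit at most $\pi$. Since $V(\pi)\ge0$, Lemma 5 turns it into a signal for $A$ in which every index is at least $p$ and demand is at most $\pi/q$ at every $q>p$. Reveal the values in $F-A$; their indices $v-c$ are below $p$. Let $G\in\mathcal G(F,c)$ be the sum of the two parts.

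**Step 3: Verify the outcome.** At price $p$, the visitors are exactly $A$. By (11), the profit is $\pi$ and the buyer's surplus is $V(\pi)$. Higher prices earn at most $\pi$ by Step 2.

Let $0<q<p$. In Case 1, $qD_G(q)\le R(q)<\pi$. In Case 2, the values in $F-A$ have $\kappa\le0$, so $qD_G(q)\le qd<\pi$. Thus $p$ maximizes profit.

**Part (c).** An outcome with zero profit has zero demand at all positive prices, and hence zero buyer surplus. Full information gives positive profit, so the set of profits in (b) is nonempty. If $V$ vanishes on this set, there is nothing more to prove.

Otherwise the supremum of $V$ is positive. Taking $r=1$ in $B$ and using $p\ge\pi$ gives $V(\pi)\le\pi\ln(1/\pi)$. We may therefore restrict attention to $\pi\ge\delta$ for some $\delta>0$. The set of pairs $(p,\pi)$ with $\max\{\delta,\underline\pi\}\le\pi\le R(p)$ is compact, since $R$ is upper semicontinuous. The objective in (2) is continuous on this set, so the supremum is attained. ∎

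### B.5 Proofs of Corollaries 1 and 2

*Corollary 1.* An outcome with price $p$ and profit $\pi$ has $R(p)\ge\pi\ge\underline\pi$, so $p\ge a$. If $p>r$, its surplus is at most $C(r+c)\le C(a)-c$.

Suppose $p\le r$. The function $s\ln(r/s)$ decreases on $[r/\mathrm e,r]$, and $\pi\le p\bar F(a)$. By Lemma 3(b), the surplus is at most

$$
C(r+c)+\bar F(a)\,p\ln(r/p)\le C(r+c)+\underline\pi\ln(r/a)=C(a)-c .
$$

Conversely, both terms in (2) are at least $C(a)-c\ge0$ at $(a,\underline\pi)$, as in Case 1 above. By Theorem 2(b), $V(\underline\pi)=C(a)-c$, and $a$ is the smallest maximizer. The construction then has $T=1$. ∎

*Corollary 2.* Since $R'(p_M)=0$, the tail $\bar F$ has negative derivative at $p_M$, and so $d_M<1$. Write $\{R\ge\underline\pi\}=[a,b]$ and

$$
I=\int_a^b\frac{R(s)-\underline\pi}{s}\,ds .
$$

By (10), the inequality $\Gamma_{\underline\pi}(b)\ge0$ gives $I\le\int_b^{b+c}(1-\bar F)\le c$. Hence $\underline\pi\to R(p_M)$ and $a,b\to p_M$ as $c\to0$.

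For small $c$, the endpoints of $\{R\ge\pi\}$ depend continuously on $\pi$ near $\underline\pi$. If $\Gamma_{\underline\pi}$ were strictly positive on $[a,b]$, Lemma 4 would give a signal with profit below $\underline\pi$. So $\Gamma_{\underline\pi}(r)=0$ for some $r\in[a,b]$. Since $r/a\to1$, Corollary 1 applies.

By (10), this equality gives $I\ge\int_r^{r+c}(1-\bar F)$. Together with the upper bound above, we obtain $I=(1-d_M+o(1))c$.

Put $x=p_M-a$. Taylor's formula gives

$$
b-p_M=(1+o(1))x,\qquad R(p_M)-\underline\pi=\big(\tfrac\gamma2+o(1)\big)x^2,\qquad I=\Big(\frac{2\gamma}{3p_M}+o(1)\Big)x^3 .
$$

Thus $x=(1+o(1))w$. Finally, $C(a)-c=C(p_M)+(d_M+o(1))w$, because $c=o(w)$. ∎

## C Proofs in Section 4

### C.1 Proof of Proposition 1

Let $z(s)=\bar F(s)-1/(5s)$. This function is positive exactly on $(\frac25,\frac12]$ and $(\frac45,1]$. Its integral over each of these intervals is

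$$
I=\tfrac1{20}-\tfrac15\ln\tfrac54\in(0.0053,\,0.0054).
$$

Its integral between them is $\frac3{40}-\frac15\ln\frac85<-I$. So its integral over any interval is at most $I$. Since $1-\bar F\ge\frac12$ on $(0,\infty)$, for all $0<q<r$ we have

$$
C(q)-c-C(r+c)-\tfrac15\ln\tfrac rq=\int_q^rz-\int_r^{r+c}(1-\bar F)\le I-\tfrac c2<0 .
$$

Hence $\underline\pi\le\frac15$.

Suppose that $\Pi(G)\le\frac15$. Then $\bar F-D_G\ge z_+$. Lemma 2 gives $\int_0^{1-c}D_G\ge C(0)-c$. Therefore

$$
\int_0^{1-c}z_+\le c-\int_{1-c}^1\bar F=\tfrac{3c}4<0.0094 .
$$

But $z\le\frac1{20}$ on $(\frac45,1]$, so the left side is at least $2I-\frac c{20}>0.0099$. This is a contradiction. ∎

### C.2 Proof of Theorem 3

Let $h=1/\lceil4/\epsilon\rceil$. Use the grid values $v_i=ih\in[0,1]$ and the labels $\theta_j=jh\in[-1,1]$. Let $X$ be the polytope of arrays $x\ge0$ such that $\sum_jx_{ij}=F[v_i,v_i+h)$ for all $i$, and

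$$
\sum_ix_{ij}\,g(v_i,\theta_j-h)\ \ge\ 0\ \ge\ \sum_ix_{ij}\,g(v_i,\theta_j+h)\qquad\text{for all }j. \tag{12}
$$

Define $D_x$, $W_x$ and $\Pi_x$ from the law of $\min\{v_i,\theta_j\}$ under $x$. The maximum that defines $\Pi_x$ is attained at a grid price.

**Step 1: Rounding.** Round both coordinates of a feasible $G$ down to the grid. By (3), the result $x$ lies in $X$. Amortized values are also rounded down. So $D_x=D_G$ at grid prices, $\Pi_x\le\Pi(G)$, and $W_x\ge W_G-h$.

**Step 2: Lifting.** Given $x\in X$, let a value in $[v_i,v_i+h)$ generate message $j$ with probability proportional to $x_{ij}$. By (12), the index of message $j$ lies in $[\theta_j-h,\theta_j+2h]$. Labelling each message by its index gives a feasible $\hat G$. Each amortized value falls by at most $h$ and rises by at most $2h$. Hence

$$
D_x(q+h)\le D_{\hat G}(q)\le D_x(q-2h),\qquad \Pi(\hat G)\le\Pi_x+2h .
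$$

**Step 3: The programs.** For (a), minimize $\Pi_x$ over $X$, which is a linear program, and lift the solution. Steps 1 and 2 bound the error by $2h$.

For (b), solve the following linear program for each grid price $p\in[0,1]$:

$$
\max_{x\in X}\ W_x(p)\qquad\text{subject to}\qquad qD_x(q)\le pD_x(p)+h\ \text{ for all grid prices }q .
$$

Let $(G^*,p^*)$ be any outcome, and round $G^*$ and $p^*$ down. The resulting pair is feasible, because

$$
qD_x(q)\le p^*D_{G^*}(p^*)\le pD_x(p)+h .
$$

Its objective value is at least $W_{G^*}(p^*)-h$.

Now take the best pair $(x,p)$ over all the programs. Lift $x$ to $\hat G$, and use the price $\hat p=(p-h)_+$. By Step 2,

$$
\hat pD_{\hat G}(\hat p)\ge pD_x(p)-h\ge\Pi_x-2h\ge\Pi(\hat G)-4h,
$$

and $W_{\hat G}(\hat p)\ge W_x(p)-h\ge W_{G^*}(p^*)-2h$. Since $4h\le\epsilon$, both guarantees follow. ∎
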